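\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[noend,ruled,noline]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\al}{\mathtt{a}}
\newcommand{\bl}{\mathtt{b}}
\newcommand{\F}{\mathsf{SUB}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\first}{\mathit{first}}
\newcommand{\last}{\mathit{last}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Over}{\textrm{OVERHANG}}
\def\dd{\mathinner{\ldotp\ldotp}}

\title{The Complexity of Covering a Word with Several Seeds}
\author{Claude}
\date{Autonomous unpublished manuscript}

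\begin{document}
\maketitle

\begin{abstract}
A $\lambda$-cover of a word $w$ is a set of at most $\lambda$ subwords of equal length whose occurrences cover $w$. In a $\lambda$-seed, the occurrences may also hang over the ends of $w$.
Both can be computed in linear time for $\lambda=1$. For larger $\lambda$, the best known bound for covers of a word of length $n$ is $\tilde{\Oh}(n^{\lambda-1})$, and earlier claims of quadratic time for every fixed $\lambda$ were found to be flawed.
We determine the parameterized complexity of both problems and show that it is governed by the largest exponent $E$ of a repetition in $w$.
A representation of all $\lambda$-covers can be computed in $\Oh(n)+(\lambda E)^{\Oh(\lambda)}$ time, and a shortest $\lambda$-seed in $n(\lambda E\log n)^{\Oh(\lambda)}$ time.
On words without high powers, this is linear and near-linear, respectively, for every fixed $\lambda$.
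The dependence on $E$ is nearly optimal: already for binary words, both problems are W[1]-hard with respect to $\lambda$, and the Exponential Time Hypothesis excludes time $f(\lambda)n^{o(\lambda/\log\lambda)}$.
For arbitrary words we give an algorithm working in $\lambda^{\Oh(\lambda)}n^{\lambda/2+\Oh(1)}$ time.
\end{abstract}

\section{Introduction}
A periodic word is built from copies of one block placed end to end.
Apostolico and Ehrenfeucht~\cite{AE93} allowed the copies to overlap; such a block is called a \emph{cover}.
Iliopoulos, Moore, and Park~\cite{IMP96} also allowed the outermost copies to stick out of the word, which leads to the notion of a \emph{seed}.

A single block rarely suffices. Moreover, the application that motivated these notions, the analysis of DNA by hybridization, calls for a small \emph{set} of blocks of equal length~\cite{IS98}.
Let $S$ be a non-empty set of at most $\lambda$ subwords of $w$, all of length $k$.
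It is a \emph{$\lambda$-cover} of $w$ if every position of $w$ lies in an occurrence of a word from $S$.
It is a \emph{$\lambda$-seed} of $w$ if it covers, in this sense, some superstring of $w$.
We call $k$ the \emph{length} of $S$.
For instance, $\{\mathtt{aba},\mathtt{bba}\}$ is a $2$-cover of $\mathtt{ababbababba}$ and a $2$-seed of $\mathtt{babbababb}$.

\paragraph{Previous results.}
The case $\lambda=1$ is settled. Linear time suffices for the shortest cover~\cite{AFI91} and for all covers~\cite{MS94}.
For seeds, the $\Oh(n\log n)$ bound of~\cite{IMP96} was improved to $\Oh(n)$ by Kociumaka, Kubica, Radoszewski, Rytter, and Wale\'n~\cite{seeds}, whose key idea was to relate seeds to subword complexity.

The history of the general case is less tidy; see the survey by Mhaskar and Smyth~\cite{survey}.
Iliopoulos and Smyth~\cite{IS98} proposed a polynomial-time algorithm minimizing $\lambda$ for a given $k$, but Cole et al.~\cite{Cole} proved this problem NP-hard.
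Their result holds for constant $k$, where exhaustive branching takes only $\Oh(k^\lambda n)$ time, so it says nothing about small $\lambda$.
Guo, Zhang, and Iliopoulos claimed $\Oh(n^2)$-time algorithms for $\lambda$-seeds~\cite{GZI06} and $\lambda$-covers~\cite{GZI07} with constant $\lambda$.
Czajka and Radoszewski~\cite{CR21} gave a counterexample to the claim for $\lambda$-covers, and it remained unclear how much of it could be saved.
Radoszewski and Straszy\'nski~\cite{RS20} computed $2$-covers in near-linear time and $\lambda$-covers in $\tilde{\Oh}(n^{\lambda-1})$ time, plus the size of the output.
Boneh, Golan, and Shur~\cite{BGS24} obtained near-linear time for two words of arbitrary lengths.
We are not aware of any algorithm, or any lower bound, that decides whether the exponent of $n$ has to grow with $\lambda$.

\paragraph{Our results.}
We show that it has to grow, and that high powers are the only reason.
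Let $E$ be the smallest integer, at least $2$, such that no subword of $w$ has exponent greater than $E$.
It is constant for Fibonacci and Thue--Morse words, and $\Oh(\log n)$ with high probability for random words.
\begin{enumerate}[(1)]
\item A representation of all $\lambda$-covers can be computed in $\Oh(n)+(\lambda E)^{\Oh(\lambda)}$ time.
A shortest $\lambda$-seed can be computed in $n(\lambda E\log n)^{\Oh(\lambda)}$ time (Theorem~\ref{thm:main}).
\item For every word, both problems can be solved in $\lambda^{\Oh(\lambda)}\min(\sqrt n,\delta)^{\lambda}\,n^{\Oh(1)}$ time, where $\delta$ is the substring complexity of $w$ (Theorem~\ref{thm:general}).
\item Deciding whether a binary word has a $\lambda$-cover, or a $\lambda$-seed, of a given length is W[1]-hard with respect to $\lambda$.
Under the Exponential Time Hypothesis (ETH), it cannot be done in $f(\lambda)n^{o(\lambda/\log\lambda)}$ time (Theorem~\ref{thm:hard}).
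\end{enumerate}
By (1), $\lambda$-covers take linear time for every fixed $\lambda$ as long as $E\le n^{c/\lambda}$, where $c>0$ is an absolute constant.
By (3), the exponents of $E$ in (1) and of $n$ in (2) are optimal up to a factor $\Oh(\log\lambda)$ under ETH. Furthermore, unless FPT${}={}$W[1], the quadratic bounds of~\cite{GZI06,GZI07} cannot be recovered even for the decision problems.
We do not optimize the term $n^{\Oh(1)}$ in (2), so that bound improves on~\cite{RS20} only when $\lambda$ exceeds a constant.
For $\lambda=1$, the algorithm of~\cite{seeds} remains faster than ours.

\begin{example}
Let $w$ consist of $n$ distinct letters and fix $\lambda\ge2$. The subwords of length $k$ starting at $x_1\le\dots\le x_\lambda$ cover $w$ exactly when
\[x_1=1,\qquad x_{j+1}\le x_j+k\quad(1\le j<\lambda),\qquad x_\lambda+k=n+1 .\]
There are $\Theta(n^{\lambda-1})$ such $\lambda$-covers, so they cannot be listed quickly. Our representation consists of systems of inequalities like this one.
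\end{example}

\paragraph{Structure of the Paper.}
Section~\ref{sec:prelim} collects the tools and characterizes $\lambda$-seeds.
In Section~\ref{sec:gap} we show that a word with a $\lambda$-seed shrinks, at the scale of that seed, to a few fragments.
Section~\ref{sec:repr} turns these fragments into a small representation, which is used by the main algorithm of Section~\ref{sec:main}.
The treatment of overhanging occurrences is deferred to Section~\ref{sec:over}.
Sections~\ref{sec:general} and~\ref{sec:hard} deal with arbitrary words and contain the upper and the lower bound, respectively.

\paragraph{Our Techniques.}
\begin{description}
\item{\sl Subword complexity:}
Our Gap Lemma and Compression Lemma are modelled on those of~\cite{seeds}, and we keep their names.
There, a seed bounds the number of subwords by a constant fraction of $n$, which drives a recursion.
Here, a $\lambda$-seed of length $k$ bounds the number of subwords of length $\Oh(k)$ by $k(\lambda E\log n)^{\Oh(1)}$, and no recursion is needed.
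\item{\sl Difference constraints:}
Whether $\lambda$ fragments cover the word then depends on a few comparisons between their endpoints.
We enumerate the possible outcomes by the usual argument for basic solutions of linear programs, treating all lengths between consecutive powers of two at once.
\item{\sl Arithmetic inside runs:}
A run of one letter is covered from its two ends, which constrains a sum of two offsets, while a word that reaches too far does not occur there at all.
Together, these two effects express addition and membership in arbitrary sets.
A similar choice between two intervals underlies the hardness of stabbing rectangles~\cite{DFR09}.
\end{description}

\section{Preliminaries}\label{sec:prelim}
Throughout, $w=w[1]\cdots w[n]$ is a word of length $n\ge2$ over a polynomially bounded integer alphabet, and we work in the word RAM model. Logarithms are binary.
The \emph{fragment} $w[i\dd j)$ is the occurrence of the subword $w[i]\cdots w[j-1]$ at position $i$.
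The set of subwords of length $m$ is denoted by $\F_m(w)$, and $\delta=\max_m|\F_m(w)|/m$ is the \emph{substring complexity}~\cite{KNP}.
The shortest period of a word $u$ is $\per(u)$, and the \emph{exponent} of $u$ is $|u|/\per(u)$.
We put
\[\Delta=4\lambda E\ceil{\log n}.\]

\begin{observation}\label{obs:dist}
Distinct occurrences of a word $u$ in $w$ start at least $|u|/E$ positions apart.
\end{observation}
Indeed, two occurrences at distance $d<|u|$ give $u$ the period $d$.

\subsection{Algorithmic Tools}
\begin{fact}\label{fct:tools}
In $\Oh(n)$ time one can compute:
\begin{enumerate}[(a)]
\item the value $E$, from the maximal repetitions of $w$~\cite{runs};
\item for each $i$, the length $\mathit{LPF}[i]$ of the longest subword that starts both at $i$ and at an earlier position~\cite{CI08};
\item a data structure that finds in $\Oh(1)$ time the longest common prefix or suffix of two fragments~\cite{CHL};
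\item a data structure that, given fragments $x,y$ with $|y|<2|x|$, returns in $\Oh(1)$ time the occurrences of $x$ in $y$ as an arithmetic progression~\cite{IPM}.
\end{enumerate}
\end{fact}

A system of \emph{difference constraints} consists of inequalities $x_i-x_j\le c$, with integers $c$, on variables $x_0,\ldots,x_\lambda$.
We view each of them as an edge of weight $c$ from $j$ to $i$; loops are allowed.

\begin{fact}[see~\cite{CLRS}]\label{fct:bf}
Such a system has an integer solution with $x_0=0$ if and only if it has no simple cycle of negative weight. A solution or such a cycle can be found in polynomial time.
\end{fact}

\subsection{$\lambda$-Seeds: An Equivalent Characterization}
Let $S$ be a non-empty set of subwords of length $k$. Let $\Occ(S)$ be the set of positions where they occur in $w$, and let $\first=\min\Occ(S)$ and $\last=\max\Occ(S)$.
Consider the following conditions, in which the suffix and the prefix may be empty.
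\begin{description}
\item[(G)] Every subword of $w$ of length $2k-1$ contains a word from $S$.
\item[(L)] Some word from $S$ has a suffix of length at least $\first-1$ which is a prefix of $w$.
\item[(R)] Some word from $S$ has a prefix of length at least $n+1-k-\last$ which is a suffix of $w$.
\end{description}
The next lemma extends the characterizations of seeds from~\cite{seeds}.

\begin{lemma}\label{lem:char}
\begin{enumerate}[(a)]
\item Condition (G) holds if and only if consecutive elements of $\Occ(S)\cup\{0,n-k+2\}$ differ by at most $k$.
\item $S$ covers $w$ if and only if (G) holds, $\first=1$, and $\last+k=n+1$.
\item $S$ covers a superstring of $w$ if and only if (G), (L), and (R) hold.
\end{enumerate}
\end{lemma}
\begin{proof}
Condition (G) says that any $k$ consecutive positions of $[1\dd n-k+1]$ include an element of $\Occ(S)$. This gives (a), and (b) follows.

An \emph{overhanging} occurrence of $u$ is a prefix of $w$ equal to a proper suffix of $u$, or a suffix of $w$ equal to a proper prefix of $u$.
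The set $S$ covers a superstring if and only if its full and overhanging occurrences cover $w$. In one direction we restrict the covering to $w$, and in the other we complete the longest overhanging occurrence at each end.
Overhanging occurrences reach only the first or the last $k-1$ positions.
Hence the positions from $\first$ to $\last+k-1$ are covered exactly when consecutive elements of $\Occ(S)$ differ by at most $k$. The earlier positions are covered exactly when (L) holds, and the later ones exactly when (R) holds.
Finally, (L) implies $\first\le k$ and (R) implies $\last\ge n-2k+2$, so (c) follows from (a).
\end{proof}

\section{Relation between $\lambda$-Seeds, Repetitions and Subword Complexity}\label{sec:gap}
We group the lengths into \emph{scales}. Scale $K$, where $K\le n$ is a power of two, consists of the lengths $k\in[K\dd 2K)$.

\begin{lemma}[\bf Gap Lemma]\label{lem:gap}
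If $w$ has a $\lambda$-seed of length $k\in[K\dd2K)$, then $|\F_{5K}(w)|\le\frac12K\Delta^{11}$.
\end{lemma}
\begin{proof}
Let $S$ be such a $\lambda$-seed and let $u,v\in S$. Call $o\in[0\dd k)$ an \emph{overlap} if the suffix of $u$ of length $o$ is a prefix of $v$.
The overlaps in $[2^i\dd2^{i+1})$ yield occurrences in $u$ of the length-$2^i$ prefix of $v$, and these start less than $2^i$ positions apart.
By Observation~\ref{obs:dist} there are at most $E$ of them. Thus the pair $(u,v)$ has at most $1+E\ceil{\log k}$ overlaps.

Take a superstring of $w$ covered by $S$ and an inclusion-minimal family of occurrences that covers it, starting at $p_1<p_2<\cdots$.
We have $p_{i+1}-p_i\le k$ and, by minimality, $p_{i+2}-p_i>k$.
So a fragment of length $5K\le5k$ that starts in the $i$th occurrence lies within that occurrence and the next ten (or all remaining ones).
Its contents are determined by its offset, by the word at $p_i$, and by ten further choices. Each of these is a word with an overlap, or a mark that the family has ended.
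This gives at most $\lambda(1+E\ceil{\log k})+1\le\Delta$ options per choice, so $|\F_{5K}(w)|\le k\lambda\Delta^{10}\le\frac12K\Delta^{11}$.
\end{proof}

For an integer $0\le t<n/K$, the $t$th \emph{block} consists of the positions in $(tK\dd(t+1)K]$.
The $t$th \emph{frame} is the fragment of length $5K$ starting at $tK+1$, truncated at the end of $w$ if necessary.
It contains every fragment of length at most $4K$ that starts in the $t$th block.
The $t$th frame is \emph{essential} if $t=0$, if $(t+1)K>n-5K$, or if the leftmost occurrence of some subword of length $4K$ starts in the $t$th block.
Let $Q$ be the number of essential frames. A fragment is \emph{visible} if it lies within one of them.

\begin{lemma}[\bf Compression Lemma]\label{lem:compr}
\begin{enumerate}[(a)]
\item Every subword of length at most $4K$ has a visible occurrence.
\item $Q\le\ceil{n/K}$ and $Q\le2|\F_{5K}(w)|/K+7$.
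\item The essential frames of all scales can be found in $\Oh(n)$ total time.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An occurrence starting after position $n-5K$ is visible. Any other occurrence extends to a subword of length $4K$, and the leftmost occurrence of that subword is visible.

(b) At most $7$ frames are essential for one of the first two reasons.
For any other essential frame, take a leftmost occurrence $w[i\dd i+4K)$ that starts in its block.
The $K$ fragments of length $5K$ starting in $(i-K\dd i]$ contain it, so they are leftmost occurrences too.
Frames whose indices have equal parity yield disjoint sets of such fragments.

(c) The third reason applies if and only if the minimum of $\mathit{LPF}$ over the block is below $4K$.
The block minima of scale $2K$ are obtained from those of scale $K$ in $\Oh(n/K)$ time.
\end{proof}

Hence a scale with $Q>\Delta^{11}+7$ has no $\lambda$-seed, and in particular no $\lambda$-cover. We call the remaining scales \emph{sparse}.
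Next we record all long equalities between visible fragments.
A \emph{match} is a triple $(\alpha,\beta,d)$ such that $w[\alpha\dd\beta)=w[\alpha+d\dd\beta+d)$.

\begin{lemma}\label{lem:match}
In $\Oh(Q^2E)$ time one can compute a set $\M$ of $\Oh(Q^2E)$ matches with the following property.
If $w[x\dd x')$ and $w[x+d\dd x'+d)$ are equal visible fragments of length at least $K$, then $\alpha\le x$ and $x'\le\beta$ for some $(\alpha,\beta,d)\in\M$.
\end{lemma}
\begin{proof}
Cut each essential frame into $\Oh(1)$ pieces of length $\ceil{K/2}$, ignoring a shorter remainder.
Every visible fragment of length at least $K$ contains a piece.
By Observation~\ref{obs:dist}, a piece has $\Oh(E)$ occurrences in each essential frame.
We list them and extend each to a maximal match, using Fact~\ref{fct:tools}(c,d).
\end{proof}

\section{Representation Theorem}\label{sec:repr}
Fix a sparse scale $K$. A \emph{point} is an integer vector $(k,x_1,\ldots,x_\lambda)$.
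It is \emph{valid} if $K\le k<2K$ and all $w[x_j\dd x_j+k)$ are visible fragments. In this case it \emph{describes} the set $S$ of the corresponding subwords.
By Lemma~\ref{lem:compr}(a), every non-empty set of at most $\lambda$ subwords of a common length in $[K\dd2K)$ is described by a valid point.

Let $k_0$ be a lower bound on the lengths of interest. The \emph{constants} are the numbers $0,1,k_0,K,2K,n+1$, the numbers $\alpha,\beta$ for all $(\alpha,\beta,d)\in\M$, and the numbers $s-1,s,s',s'+1$ for all essential frames $w[s\dd s')$.
The \emph{terms} are the expressions
\[x_j+d,\quad x_j+d+k\qquad\text{and}\qquad c-k,\quad c,\quad c+k,\]
where $1\le j\le\lambda$, $c$ is a constant, and $d$ is $0$ or the last component of a match in $\M$.
There are $N=\Delta^{\Oh(1)}$ terms.
The \emph{type} of a point lists the outcomes ($<$, $=$, or $>$) of all comparisons between two terms.
Thus the points of a given type are the integer solutions of a system of $\Oh(N^2)$ linear inequalities.

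\begin{lemma}\label{lem:type}
The type of a point determines whether the point is valid and whether the set $S$ it describes satisfies (G).
If both hold, the type also determines two terms of the form $x_j+d$ whose values are $\first$ and $\last$, and hence whether $S$ is a $\lambda$-cover.
All this can be computed in $N^{\Oh(1)}$ time.
\end{lemma}
\begin{proof}
Validity is a Boolean combination of comparisons between terms.
For a valid point, call $x_j+d$ \emph{certified} if $\alpha\le x_j$ and $x_j+k\le\beta$ for some $(\alpha,\beta,d)\in\M$.
The type determines which terms are certified.
Their values belong to $\Occ(S)$, and by Lemma~\ref{lem:match} they include all visible occurrences of words from $S$.

Since $2k-1<4K$, Lemma~\ref{lem:compr}(a) shows that it suffices to check (G) inside each essential frame $w[s\dd s')$.
Sort the certified terms $p$ that satisfy $s\le p$ and $p+k\le s'$, and put $s-1$ before them and $s'+1-k$ after them.
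As in Lemma~\ref{lem:char}(a), we need $p'\le p+k$ for all consecutive entries $p,p'$. These are comparisons between terms.

If (G) holds, then $\first\le k$ and $\last\ge n-2k+2$. Both occurrences are therefore visible, so they are the smallest and the largest certified term.
The last claim follows from Lemma~\ref{lem:char}(b).
\end{proof}

A \emph{package} is a non-empty set of points of a common type that has the form
\[\{(k,\,c_1+m_1k,\,\ldots,\,c_\lambda+m_\lambda k)\;:\;k_1\le k\le k_2\},\]
where all the parameters are integers.

\begin{theorem}[\bf Representation Theorem]\label{thm:repr}
For a sparse scale, one can compute in $\Delta^{\Oh(\lambda)}$ time a list of $\Delta^{\Oh(\lambda)}$ packages with the following property.
For every valid point, some package contains a point with the same type and the same value of $k$.
\end{theorem}
\begin{proof}
The \emph{owner} of a term is $j$ if the term contains $x_j$, and $0$ if it contains none of these variables.
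Given a valid point, join two owners by an edge if they own terms whose values differ by at most $1$.
Suppose that some connected component of this graph avoids $0$, and decrease $x_j$ by one for all $j$ in this component.
Differences between two terms owned inside the component, or two terms owned outside it, do not change. All other differences had absolute value at least $2$, so they keep their signs.
The type is therefore preserved. In particular the point stays valid, so $x_j\ge1$ for all $j$, and repeating this step must eventually make the graph connected.

A spanning tree now gives $\lambda$ equations, each saying that the difference of two terms is $-1$, $0$, or $1$.
Solving them from the root $0$ outwards expresses each $x_j$ as $c_j+m_jk$ with integers $c_j,m_j$.

The algorithm tries all of the at most $(3N^2)^\lambda$ such systems.
After the substitution $x_j=c_j+m_jk$, each comparison is between two affine functions of $k$.
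So $[K\dd2K)$ splits into $\Oh(N^2)$ intervals on which the type is constant, and each interval gives a package.
\end{proof}

\section{Main Algorithm}\label{sec:main}
Conditions (L) and (R) are not determined by the type, because short prefixes and suffixes of $w$ can occur almost anywhere.
They are handled by the following operation.
\begin{description}
\item[$\Over(\Theta)$:] Given a type $\Theta$ of valid points satisfying (G), find a point of this type that describes a $\lambda$-seed and has the smallest $k$, or report that there is none.
\end{description}
We prove the next lemma in Section~\ref{sec:over}.

\begin{lemma}\label{lem:over}
$\Over(\Theta)$ can be implemented in $n\Delta^{\Oh(\lambda)}$ time.
\end{lemma}

\begin{algorithm}[ht]
\caption{Computing $\lambda$-covers and $\lambda$-seeds of length at least $k_0$}\label{alg:main}
\DontPrintSemicolon
Preprocess $w$ and find the essential frames of all scales\;
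\ForEach{sparse scale $K$}{
 Compute $\M$ and the packages of the Representation Theorem\;
 \ForEach{package $P$ whose type $\Theta$ is valid, satisfies (G), and has $k\ge k_0$}{
  \emph{For covers:} report $P$ and $\Theta$ if $\first=1$ and $\last+k=n+1$\;
  \emph{For seeds:} call $\Over(\Theta)$ and keep the shortest result found so far\;
 }
}
\end{algorithm}

\begin{theorem}[\bf Main Result]\label{thm:main}
Let $w$ be a word of length $n$ in which no subword has exponent greater than $E\ge2$.
\begin{enumerate}[(a)]
\item In $\Oh(n)+(\lambda E)^{\Oh(\lambda)}$ time one can compute $(\lambda E\log n)^{\Oh(\lambda)}$ systems of linear inequalities whose integer solutions describe exactly the $\lambda$-covers of $w$.
In the same time one obtains packages that describe a $\lambda$-cover of every length for which one exists.
\item Given $k_0\le n$, a shortest $\lambda$-seed of $w$ among those of length at least $k_0$ can be computed in $n(\lambda E\log n)^{\Oh(\lambda)}$ time.
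\end{enumerate}
\end{theorem}
\begin{proof}
We run Algorithm~\ref{alg:main}, with $k_0=1$ for part (a).
By the Gap Lemma and the Compression Lemma, every $\lambda$-seed belongs to a sparse scale and is described by a valid point.
By Theorem~\ref{thm:repr}, the algorithm considers a package that has the type of this point and contains a point with the same $k$.
Correctness now follows from Lemmas~\ref{lem:type} and~\ref{lem:over}.

Apart from the calls to $\Over$, the algorithm takes $\Oh(n)+\Delta^{\Oh(\lambda)}$ time. There are $\Delta^{\Oh(\lambda)}$ calls, which gives (b).
For (a), note that $(\lambda E\log n)^m\le(\lambda E)^{2m}+(\log n)^{2m}$ for $m=\Oh(\lambda)$.
The last summand is at most $m^{4m}$ if $\log n\le m^2$, and it is $\Oh(n)$ otherwise.
\end{proof}

\section{Implementation of the Operation $\Over$}\label{sec:over}
We first isolate the part of (L) and (R) that the type does not determine.
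Let $L[y]$ be the length of the longest prefix of $w$ that is shorter than $K$ and is a suffix of $w[1\dd y)$.
Let $R[z]$ be the length of the longest suffix of $w$ that is shorter than $K$ and starts also at position $z$.
The Morris--Pratt algorithm computes both tables in $\Oh(n)$ time~\cite{CHL}.

\begin{lemma}\label{lem:LR}
For a valid point, (L) holds if and only if there is an index $j$ such that
\begin{enumerate}[(L1)]
\item some $(\alpha,\beta,d)\in\M$ satisfies $\alpha+d=1$, $\;x_j\le\alpha\le x_j+k\le\beta$, and $\first\le x_j+d+k$; or
\item $\first\le L[x_j+k]+1$.
\end{enumerate}
Likewise, (R) holds if and only if there is an index $j$ such that
\begin{enumerate}[(R1)]
\item some $(\alpha,\beta,d)\in\M$ satisfies $\beta+d=n+1$, $\;\alpha\le x_j\le\beta\le x_j+k$, and $x_j+d\le\last+k$; or
\item $\last+k\ge n+1-R[x_j]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Under (L1), the suffix $w[\alpha\dd x_j+k)$ of the $j$th word equals $w[1\dd x_j+d+k)$, so (L) holds. Under (L2) it holds because $L[x_j+k]<k$.
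Conversely, let a suffix of the $j$th word of length $o\ge\first-1$ be a prefix of $w$.
If $o<K$, we get (L2). Otherwise the two fragments are visible, and Lemma~\ref{lem:match} gives a match with $d=1-(x_j+k-o)$, $\alpha\le x_j+k-o$, and $\beta\ge x_j+k$.
As $\alpha+d\ge1$, we must have $\alpha+d=1$, and (L1) follows.
The proof for (R) is symmetric, since suffixes of $w$ shorter than $2K$ are visible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:over}]
By Lemma~\ref{lem:type}, all points of type $\Theta$ satisfy $\first=x_b+d$ and $\last=x_{b'}+d'$ for some fixed $b,d,b',d'$.
So the type determines whether (L1) holds. If it does, we replace all entries of $L$ by $n$, which makes (L2) trivially true. We treat (R1) and $R$ in the same way.
It remains to satisfy (L2) with some index $a$ and (R2) with some index $a'$. We try all $\lambda^2$ pairs.

\emph{Eliminating the positions.}
Write $y=x_a+k$ and $z=x_{a'}$. With $x_0=0$, the type $\Theta$ is a system of constraints $x_i-x_j\le c+mk$ with $|m|\le2$; those with $i=j$ restrict $k$ alone.
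We add six \emph{special} constraints:
\[y-k\le x_a\le y-k,\qquad z\le x_{a'}\le z,\qquad x_b\le L[y]+1-d,\qquad x_{b'}\ge n+1-R[z]-d'-k.\]
For fixed $k,y,z$, all of these are difference constraints. By Fact~\ref{fct:bf}, they have an integer solution if and only if every simple cycle has non-negative weight.
A simple cycle has at most $\lambda+1$ edges, so its weight is $c+mk+\varphi(y)+\psi(z)$, where $|m|\le2\lambda+2$ and the functions $\varphi,\psi$ depend only on which special edges it uses.
For each value of $m$ and each set of special edges, only the smallest $c$ matters.
By listing all $N^{\Oh(\lambda)}$ simple cycles, we thus obtain an equivalent system of $\Oh(\lambda)$ inequalities
\begin{equation}\label{eq:sys}
c_t+m_tk+\varphi_t(y)+\psi_t(z)\ge0 .
\end{equation}
Our task is to find the smallest integer $k$ that satisfies \eqref{eq:sys} for some $y\in[1\dd n+1]$ and $z\in[1\dd n]$.

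\emph{Eliminating the length.}
In an optimal solution, replacing $k$ by $k-1$ violates some inequality $t$. Then $m_t>0$, and the left-hand side of this inequality has a value $s\in[0\dd m_t)$.
We try all $t$ and $s$, as well as all residues of $\varphi_t(y)$ modulo $m_t$. We keep only the values $y$ with that residue, and only the values $z$ for which
\[k=\big(s-c_t-\varphi_t(y)-\psi_t(z)\big)/m_t\]
is then an integer. After this substitution and multiplication by $m_t$, each inequality of \eqref{eq:sys} takes the form $\varphi'(y)\ge\psi'(z)$.

So for each $z$ we need the largest $\varphi_t(y)$ among those $y$ whose vector of $\Oh(\lambda)$ values $\varphi'(y)$ dominates the vector of the values $\psi'(z)$.
This is an orthogonal range maximum query in $\Oh(\lambda)$ dimensions. Range trees answer all $n$ queries in $n(\log n)^{\Oh(\lambda)}$ time~\cite{GBT84}.
For the best triple $(k,y,z)$, Fact~\ref{fct:bf} recovers $x_1,\ldots,x_\lambda$.
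\end{proof}

\section{Computing $\lambda$-Seeds of Arbitrary Words}\label{sec:general}
We now make no use of $E$ and consider one length $k\in[K\dd2K)$ at a time. Subwords of length $k$ are called \emph{$k$-grams}.
A $k$-gram is \emph{right-special} if it is followed in $w$ by two different letters, and \emph{left-special} if it is preceded by two different letters.

Link a $k$-gram $x$ to a $k$-gram $y$ if three conditions hold: $x$ is neither right-special nor a suffix of $w$; $y$ is neither left-special nor a prefix of $w$; and $x,y$ occur at some positions $i,i+1$.
Then $\Occ(\{y\})=\Occ(\{x\})+1$.
The links therefore partition the $k$-grams into \emph{chains}, and the sequence of $k$-grams of $w$ is a concatenation of complete chains.
These are essentially the non-branching paths of the de Bruijn graph of $w$.

\begin{lemma}\label{lem:chains}
The $k$-grams starting in any $k$ consecutive positions belong to $\Oh(Q)$ distinct chains.
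\end{lemma}
\begin{proof}
We claim that these positions $i$ give only $\Oh(Q)$ distinct words $w[i\dd i+k+1)$ such that $x=w[i\dd i+k)$ is right-special.
Split the positions into at most four groups of at most $\ceil{k/4}$ consecutive ones. The $k$-grams of one group contain a common fragment $u$ of length at least $\frac34k$.

Consider a right-special $x$ in the group. It has a visible occurrence, at some position $i+d$, that is followed by a letter different from $w[i+k]$.
Then $i+k$ is the first position $p$ after $u$ with $w[p]\ne w[p+d]$, so $d$ determines $i$.
If $\per(u)>k/4$, then $u$ has $\Oh(1)$ occurrences in each frame, and there are $\Oh(Q)$ values of $d$.

Suppose that $\pi=\per(u)\le k/4$. By a \emph{run} we mean here a maximal fragment with period $\pi$ and length at least $\frac34k$.
Two runs overlap by fewer than $\pi$ letters, so only $\Oh(Q)$ runs meet essential frames. Let $w[s\dd s')$ be the run containing $u$.
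If $x$ contains position $s-1$ or $s'$, then one of these $\Oh(Q)$ runs starts at $s+d$ or ends just before $s'+d$. Again there are $\Oh(Q)$ values of $d$.
Otherwise $x$ has period $\pi$, and one of its extensions to the right breaks this period. Hence $x$ is a suffix of one of the $\Oh(Q)$ runs. Moreover, $x$ determines $w[i+k]$ unless $i+k=s'$. This proves the claim.

By symmetry, $\Oh(Q)$ distinct $k$-grams at our positions are left-special.
Every chain that we meet, except possibly the first one, starts at one of these positions.
Its first $k$-gram is left-special, or is a prefix of $w$, or follows a right-special $k$-gram, or is the only successor of the suffix of $w$. This leaves $\Oh(Q)$ possibilities.
\end{proof}

\begin{theorem}\label{thm:general}
For every word $w$, one can find a $\lambda$-seed and a $\lambda$-cover of every length for which they exist in $\lambda^{\Oh(\lambda)}\min(\sqrt n,\delta)^\lambda\,n^{\Oh(1)}$ time.
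\end{theorem}
\begin{proof}
Fix $k$. Every $\lambda$-seed has a subset $S_0$ of at most four words that satisfies (L) and (R) on its own: take the words at $\first$ and $\last$ and the two witnesses of these conditions.
Adding words preserves (L) and (R). For covers, let $S_0$ consist of the prefix and the suffix of length $k$.
So we try all $n^{\Oh(1)}$ sets $S_0$ and look for a superset $S$ of size at most $\lambda$ that satisfies (G).

One way is to pick a fragment of length $2k-1$ containing no chosen word and to branch on its $k$-grams. This takes $k^\lambda n^{\Oh(1)}$ time.
Below we give a second way, which takes $\Oh(\lambda^2Q)^\lambda n^{\Oh(1)}$ time.
By Lemma~\ref{lem:compr}(b), $Q=\Oh(\min(n/k,\delta))$, so the better of the two proves the theorem.

A \emph{template} specifies a chain $C_j$ for each of some words of $S$, as well as the order of the words that share a chain.
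The offset $x_j\in[0\dd|C_j|)$ of the $j$th word in its chain is unknown, except for the words of $S_0$, which form the initial template.
The occurrences of the $j$th word are $t+x_j$, where $t$ ranges over the positions at which $C_j$ starts.
The left-to-right order of all these occurrences depends only on the template.
Hence, by Lemma~\ref{lem:char}(a), condition (G) for these words is a system of difference constraints, which we call \emph{gap constraints}.
We add the constraints expressing the ranges, the order, and the known offsets.

If the system is feasible, we have a solution. Otherwise we find a negative simple cycle; it has at most $\lambda+1$ edges.
Suppose that a solution $S$ extends the template. Its offsets violate some constraint on this cycle, and this must be a gap constraint.
Let $t+x_j$ be the left one of the two consecutive occurrences involved.
Since $S$ satisfies (G), a word of $S$ outside the template occurs in $(t+x_j\dd t+x_j+k]$.
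Its chain is $C_j$ or is met at one of the $k$ positions starting with $t+|C_j|$. If the left element is the sentinel $0$, we use the positions $1,\ldots,k$ instead.
By Lemma~\ref{lem:chains}, this leaves $\Oh(\lambda Q)$ candidate chains over the whole cycle.
We branch on the chain and on the place of the new word in the order, and we stop at depth $\lambda$.
\end{proof}

\section{Lower Bound}\label{sec:hard}
We reduce from \textsc{Partitioned Subgraph Isomorphism}. Its input is a graph $H$ with $h$ edges and no isolated vertices, and a graph $G$ whose vertices $1,\ldots,\nu$ are partitioned into classes $V_i$ indexed by the vertices of $H$.
The question is whether one can choose $u_i\in V_i$ so that $u_iu_j$ is an edge of $G$ for every edge $ij$ of $H$.

\begin{fact}[\cite{Marx}; see also~\cite{PA}]\label{fct:marx}
This problem is W[1]-hard with respect to $h$. Unless ETH fails, it cannot be solved in $f(h)\nu^{o(h/\log h)}$ time for any computable function $f$.
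\end{fact}

\subsection{Interval Constraints}
We use integer variables with values in $[-U\dd U]$, where $U=3\nu^3$. One of them, $v_0$, is required to be zero.
For variables $v,v',v''$, a number $c\in\{0,1\}$, and a set $M\subseteq[-U\dd U]$, the \emph{interval constraint} $(v,v',v'',c,M)$ says:
\[\text{there is no }\mu\in M\text{ such that }\quad v-v'-c<\mu\le v''.\]
Its \emph{mirror image} says the same about $-v,-v',-v''$.

\begin{lemma}\label{lem:csp}
An instance of \textsc{Partitioned Subgraph Isomorphism} can be transformed in polynomial time into an equivalent system of $\Oh(h)$ interval constraints and mirror images on $\Oh(h)$ variables.
\end{lemma}
\begin{proof}
For $c=0$ and $M=[-U\dd U]$, the constraint is equivalent to $v''\le v-v'$, and its mirror image to $v''\ge v-v'$. So we can express $v''=v-v'$.
The constraint $(v,v_0,v,1,M)$ is equivalent to $v\notin M$. So we can restrict a variable to any set.

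We use a standard Sidon code $\sigma(u)=u+2\nu u^2$. For $u\ne u'$, the difference $\sigma(u)-\sigma(u')$ determines $u-u'$ and $u^2-u'^2$, and hence $u$ and $u'$.
For each vertex $i$ of $H$, take a variable $v_i$ restricted to $\sigma(V_i)$.
For each edge $ij$, take a variable $v_{ij}$ restricted to the values $\sigma(u)-\sigma(u')$ over the edges $uu'$ of $G$ with $u\in V_i$ and $u'\in V_j$, and require $v_{ij}=v_i-v_j$.
\end{proof}

\subsection{Construction of the Word}
We introduce a \emph{single core} for every variable, a \emph{double core} for every constraint, and one more double core $C$.
Let $\kappa$ be the number of cores. Let $\lambda$ be the number of single cores plus twice the number of double cores, so that $\kappa\le\lambda=\Oh(h)$.
The $i$th core is the word $\bl^i\al\bl^{2\kappa+1-i}$, and we call its only letter $\al$ the \emph{middle}. Put
\[T=2U+2\lambda+2\qquad\text{and}\qquad k=8T+2\kappa+2\le9T .\]
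For cores $X,Y$, the \emph{piece} $[X,m,Y]$ is the word $X\al^mY$. We create the following pieces.
\begin{enumerate}[(P1)]
\item For each double core $X$: $[X,m,X]$ for all $m\in[3T\dd3T+2\lambda]$.
\item For each single core $V$: $[V,m,V]$ for all $m\in[4T+U\dd4T+U+2\lambda]$. For the core of $v_0$, also for $m=4T$.
\item For each constraint $(v,v',v'',c,M)$ with core $X$, where $V,V',V''$ are the cores of its variables:
\[[V,\,10T+c,\,X],\qquad[X,\,10T+1,\,V''],\qquad[X,\,6T+\mu,\,V']\quad\text{for all }\mu\in M .\]
For a mirror image, the two cores of each of these pieces are swapped.
\end{enumerate}
If $P_1,\ldots,P_s$ are all the pieces, then the word, whose length is polynomial in $\nu$ and $h$, is
\[w=\al^{6T}\,C\,\al^{9T}P_1\,\al^{9T}\,C\,\al^{9T}P_2\,\al^{9T}\,C\cdots C\,\al^{9T}P_s\,\al^{9T}\,C\,\al^{6T}.\]

A word is \emph{$X$-pure} if it is a length-$k$ fragment of $\al^kX\al^k$ that contains the middle of $X$.
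Its left and right \emph{extents} $l$ and $r$ are the numbers of letters by which it exceeds $X$ on each side. One of them may be negative, and $l+r=8T$.
An $X$-pure word contains one of the two blocks of letters $\bl$ of $X$ together with the letters $\al$ on both sides, and the length of this block identifies both the core and the block.
Therefore the core and the extents of a pure word are unique, and each of its occurrences in $w$ is aligned with an occurrence of $X$.
Such an occurrence meets no other core, because cores begin and end with $\bl$.

We say that a set $S$ \emph{bridges} the piece $[X,m,Y]$ if it contains an $X$-pure word with right extent $r$ and a $Y$-pure word with left extent $l$ such that
\[r\le m,\qquad l\le m,\qquad r+l\ge m .\]
Exchanging left and right turns a constraint into its mirror image, so the next two proofs discuss only the former.

\begin{lemma}\label{lem:complete}
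If the system has a solution, then $w$ has a $\lambda$-cover of length $k$.
\end{lemma}
\begin{proof}
For the core of a variable $v$, take the pure word with extents $l=4T-v$ and $r=4T+v$.
For a double core, take the two pure words with right extents $2T+x$ and $6T+z$, and so with left extents $6T-x$ and $2T-z$.
Here $x=z=0$ for $C$, whereas $x=v-c$ and $z=v''+1$ for the core of a constraint $(v,v',v'',c,M)$.

This set bridges all the pieces.
In (P1), use $r=2T+x$ and $l=2T-z$; their sum is at least $4T-2U-2=3T+2\lambda$.
In (P2), both extents are at most $m$ and their sum is $8T$.
In the first two pieces of (P3), we have $(4T+v)+(6T-x)=10T+c$ and $(6T+z)+(4T-v'')=10T+1$.
For $[X,6T+\mu,V']$, use $l=4T-v'$. If $\mu>v''$, then $r=6T+z$ is at most $6T+\mu$, and $r+l\ge10T-2U\ge6T+\mu$.
Otherwise the constraint gives $\mu\le v-v'-c$, and $r=2T+x$ yields $r+l=6T+v-c-v'\ge6T+\mu$.

All the extents lie in $[0\dd9T]$, so the bridging words occur at their pieces and cover them.
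At the first core of a piece, the chosen word with the smallest right extent occurs as well, and its left extent is at least $3T$. The same holds symmetrically at the second core.
The remaining positions lie in the fragments $\al^{6T}C\al^{6T}$ outside the pieces, which are covered by the two $C$-pure words.
\end{proof}

\begin{lemma}\label{lem:sound}
If $w$ has a $\lambda$-seed of length $k$, then the system has a solution.
\end{lemma}
\begin{proof}
Let $S$ be such a $\lambda$-seed. The pieces are more than $k$ positions away from the ends of $w$, so they are covered by full occurrences.

\emph{All words of $S$ are pure.}
A word of length $k\le9T$ contains $\bl\al^m\bl$ for at most two values $m\ge3T$.
Hence for each core $X$, one of the pieces $[X,m,X]$ in (P1) or (P2) is such that no word of $S$ contains $\bl\al^m\bl$.
An occurrence covering the middle of the first $X$ in this piece reaches neither the second $X$ nor the preceding core. It is therefore $X$-pure with $r\le m$.
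Likewise, the middle of the second $X$ is covered by an $X$-pure word with $l\le m$.
For a double core, $2m<8T$, so these two words differ.
We have found $\lambda$ distinct words, and thus $S$ consists of exactly one pure word for each single core and exactly two for each double core.

\emph{All pieces are bridged.}
In a piece $[X,m,Y]$, the factor $\bl\al^m\bl$ can be covered only by occurrences aligned with these two cores, and none of them meets the opposite core.
The two occurrences reaching furthest into $\al^m$ bridge the piece.

\emph{Reading off the solution.}
Define the value of a variable $v$ so that the word of its core has right extent $4T+v$. The pieces (P2) give $|v|\le U$ and $v_0=0$.
Consider a constraint $(v,v',v'',c,M)$, and write the right extents for its core as $2T+x<6T+z$.
The first piece of (P3) gives $(4T+v)+(6T-x)\ge10T+c$, that is, $x\le v-c$.
The second gives $(6T+z)+(4T-v'')\ge10T+1$, that is, $z>v''$.
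Now let $\mu\in M$. If $[X,6T+\mu,V']$ is bridged using $r=6T+z$, then $\mu\ge z>v''$.
Otherwise $(2T+x)+(4T-v')\ge6T+\mu$, so $\mu\le v-v'-c$.
In both cases $\mu$ lies outside the forbidden interval.
\end{proof}

\begin{theorem}\label{thm:hard}
The following problems are W[1]-hard with respect to $\lambda$, and unless ETH fails they cannot be solved in $f(\lambda)n^{o(\lambda/\log\lambda)}$ time for any computable function $f$:
\begin{enumerate}[(a)]
\item deciding whether a binary word has a $\lambda$-cover, or a $\lambda$-seed, of a given length;
\item computing the length of a shortest $\lambda$-cover, or a shortest $\lambda$-seed, of a word over an integer alphabet.
\end{enumerate}
\end{theorem}
\begin{proof}
Every $\lambda$-cover is a $\lambda$-seed, so (a) follows from Fact~\ref{fct:marx} and Lemmas~\ref{lem:csp}--\ref{lem:sound}.

For (b), append to $w$ the words $Z_i\,\al^{6T}C\,\al^{6T}$ for $i=1,\ldots,\lambda+1$, where each $Z_i$ consists of $k$ letters used nowhere else. Allow $2\lambda+1$ words in the set.
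If the system has a solution, then the set from Lemma~\ref{lem:complete}, together with the words $Z_i$, is a cover of length $k$.

Conversely, consider a $(2\lambda+1)$-seed of length $k'\le k$.
Each $Z_i$ is more than $k$ positions away from the other $Z_j$, from the pieces, and from the ends of the word. A subword containing one of its letters occurs only once.
If $k'<k$, then each $Z_i$ needs two words of its own, which exceeds the budget.
So $k'=k$, and at most $\lambda$ words are free of the new letters. These words cover the pieces, and the proof of Lemma~\ref{lem:sound} applies to them.
Thus the shortest length is at most $k$ if and only if the system has a solution.
\end{proof}

Since $E\le n$, Theorem~\ref{thm:hard} also excludes, under ETH, the running time $f(\lambda)E^{o(\lambda/\log\lambda)}n^{\Oh(1)}$ in Theorem~\ref{thm:main}.

\end{document}
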